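\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Nest}{\operatorname{Nest}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}

\title[Non-formality of Fulton--MacPherson compactifications]{Fulton--MacPherson compactifications are not formal in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The rational homotopy type of the Fulton--MacPherson compactification $X[n]$ of a smooth projective variety is determined by its cohomology ring. We show that the analogous formality statement fails in every positive characteristic, for every smooth complex variety $X$ of positive dimension, once $n$ exceeds an explicit bound. We prove the same for the moduli stacks of stable pointed curves of every positive genus. We also show that the operads of pointed trees of projective spaces are not formal in any positive characteristic, even after the symmetric group actions are forgotten.
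\end{abstract}

\maketitle

\section{Introduction}

A space $Z$ is \emph{formal} over a commutative ring $k$ if its singular cochain algebra $C^*(Z;k)$ is connected to $H^*(Z;k)$ by a zigzag of quasi-isomorphisms of associative dg algebras. Smooth complex projective varieties are formal in characteristic zero by the theorem of Deligne, Griffiths, Morgan and Sullivan \cite{DGMS}, and so are operads made of such varieties \cite{GNPR}. In particular, the presentation of the cohomology of the Fulton--MacPherson compactification $X[n]$ in \cite{FM,Pet} describes its entire rational homotopy type when $X$ is projective and simply connected.

Less is known in characteristic $p$. Ekedahl \cite{Eke} constructed smooth projective surfaces with nonzero Massey products modulo $p$, and Salvatore \cite{Sal19,Sal20} proved non-formality in characteristic two for configuration spaces of the plane and for the planar little discs operad. In the other direction, Cirici and Horel \cite{CH} used weights in \'etale cohomology to obtain formality in a range of degrees that grows with $p$. Their method applies to varieties and operads with pure Tate cohomology, among them the genus zero Deligne--Mumford operad; see \cite{Dot} for an application and \cite{Emp} for an obstruction theory. These results do not decide whether, for a fixed prime, spaces such as $\PP^d[n]$ are formal for all $n$.

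In this article we answer this question negatively for every $X$. Throughout, $k$ is a field of characteristic $p>0$. The following is our main theorem.

\begin{theorem}\label{thm.main}
Let $X$ be a smooth complex variety of dimension $d\geq1$, and let $n\geq 2^{6dp+2}$. Then $X[n]$ is not formal over $k$. Neither is any smooth variety admitting a proper birational morphism to $X[n]$.
\end{theorem}

No properness is assumed. For $X=\mathbb{A}^d$ the space $X[n]$ is homotopy equivalent to the space $T_{d,n}$ of pointed trees of projective spaces of Chen, Gibney and Krashen \cite{CGK}, a smooth projective rational variety with torsion-free cohomology generated by divisors. The second assertion applies to Ulyanov's compactifications \cite{Uly}. The proof only involves a neighborhood of the locus where all the points collide, and so it also applies to moduli of curves, with a bound independent of the genus.

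\begin{theorem}\label{thm.curves}
For $g\geq1$ and $n\geq 2^{6p+2}$, the stack $\Mbar_{g,n}$ is not formal over $k$.
\end{theorem}

The spaces $T_{d,n}$ form an operad \cite{CGK,Wes}, which is the genus zero Deligne--Mumford operad when $d=1$. Forgetting the symmetric group actions leaves a shuffle operad in the sense of \cite{DK}.

\begin{theorem}\label{thm.operad}
For every $d\geq1$, the dg operad $C_*(T_{d,\bullet};k)$ is not formal, even as a shuffle operad.
\end{theorem}

Let us explain the idea. Formality is a property of a single space, but we show that it constrains the whole diagram of boundary strata of that space. The class of a stratum annihilates the cohomology relative to that stratum. If the space is formal, this forces homology classes that are sufficiently divisible by the classes of strata to have coherent representatives in the chain complexes of those strata (Theorem~\ref{thm.splitting}). Adding marked points makes the classes we need as divisible as we like.

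On the other hand, such coherent representatives cannot exist (Theorem~\ref{thm.nonsplitting}). The strata on which points collide are rich enough to reproduce the diagonal maps of an Eilenberg--MacLane space, and coherent representatives would yield a logarithm for the multiplicative formal group modulo terms of degree $p+1$.

The second step is closest to the work of Solomadin and Touz\'e \cite{ST}. They prove that chains on Eilenberg--MacLane spaces are not formal as a functor on the category of finite sums of a cyclic group. A poset of strata has neither endomorphisms nor direct sums, so we need a version for a particular finite poset. We obtain it by adapting Pirashvili's vanishing lemma \cite{Pir} to partition lattices. Each use of this lemma doubles the number of points, which accounts for our exponential bounds. We do not expect them to be optimal, and we do not determine the least $n$ for which formality fails.

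The article is organized as follows. Section~\ref{sec.background} collects background material. In Section~\ref{sec.splitting} we prove the splitting and non-splitting theorems. In Section~\ref{sec.main} we construct the required cycles and prove Theorem~\ref{thm.main}. Section~\ref{sec.further} treats moduli of curves, operads and integer coefficients.

\section{Background: diagrams and Fulton--MacPherson spaces}\label{sec.background}

\begin{notation}
We use the following conventions.
\begin{itemize}[leftmargin=2em]
\item Varieties are complex and irreducible, and carry the analytic topology. Projective bundles parametrize lines.
\item A lattice is a finitely generated free abelian group $L$, and $\overline L:=L\otimes k$.
\item The complex $M[r]$ has $M$ in homological degree $r$, and $M^\vee$ is the $k$-linear dual of $M$.
\item Two sets are \emph{compatible} if they are disjoint or one contains the other.
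\end{itemize}
\end{notation}

\subsection{Diagrams on finite posets}

A \emph{diagram} on a finite poset $P$ is a covariant functor on $P$. We write $D(P;\Lambda)$ for the derived category of diagrams of $\Lambda$-modules, where $\Lambda=\ZZ$ or $k$. For $x\in P$ and a module $M$, let $M_{\geq x}$ be the diagram that is constant with value $M$ on $\{y\geq x\}$ and zero elsewhere. The functor $M\mapsto M_{\geq x}$ is exact and left adjoint to evaluation at $x$, so
\begin{equation}\label{eq.adjunction}
\Ext^i_P(M_{\geq x},F)=\Ext^i_\Lambda(M,F(x)).
\end{equation}

\begin{lemma}[Ghost lemma, \cite{Kel}, {\cite[Section~8]{Chr}}]\label{lem.ghost}
Suppose that every chain in $P$ has at most $m$ elements. Then a composite of $m$ morphisms in $D(P;k)$, each inducing zero on homology, is zero.
\end{lemma}

Indeed, the normalized bar resolution shows that the category of diagrams has global dimension less than $m$, which is the hypothesis of the cited result.

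\subsection{Partitions and nested sets}

For a nonempty finite set $E$, let $\Pi(E)$ be the poset of partitions of $E$, where $\pi\leq\pi'$ if $\pi'$ refines $\pi$. Its least element is $\hat0=\{E\}$ and its greatest element is the discrete partition $\hat1$. Let $\mathcal A(\pi)$ be the set of nonempty unions of blocks of $\pi$.

A \emph{nested set} is a possibly empty collection of pairwise compatible subsets of $E$, each with at least two elements. It has at most $|E|-1$ members. Let $\Nest(E)$ be the poset of nested sets under \emph{reverse} inclusion. There is an order-preserving surjection
\[
q:\Nest(E)\longrightarrow\Pi(E)
\]
such that the non-singleton blocks of $q(\sigma)$ are the maximal members of $\sigma$.

\begin{lemma}\label{lem.descent}
The functor $q^*:D(\Pi(E);k)\to D(\Nest(E);k)$ is fully faithful.
\end{lemma}

\begin{proof}
The value of $Rq_*q^*F$ at $\pi$ is the homotopy limit of $F(q(\sigma))$ over the poset $\{\sigma\mid q(\sigma)\geq\pi\}$. The inclusion of the fiber $q^{-1}(\pi)$ in this poset has a right adjoint, which adds to $\sigma$ the non-singleton blocks of $\pi$. Hence the homotopy limit can be computed on the fiber. There the diagram is constant, and the fiber has a greatest element. Thus $F\to Rq_*q^*F$ is an isomorphism.
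\end{proof}

\subsection{Pointed trees of projective spaces}\label{subsec.trees}

We recall the following from \cite{FM,CGK}. Let $V$ be a vector bundle of rank $d$ on a smooth variety $Y$, and let $R$ be a finite set with $|R|\geq2$. The letter $S$ always denotes a subset of $R$ with at least two elements. The variety $T_{V,R}$ is the closure of the locus of configurations of distinct vectors, up to translation and scaling, in the fiber product over $Y$ of the bundles $\PP(V^S/V)$. It is a fiber bundle over $Y$ with smooth projective fiber $T_{d,R}$.

For $S\neq R$ there is a boundary divisor $T_V(S)$, on which the points of $S$ collide, and we denote its class by $\delta_S$. The divisors indexed by pairwise compatible sets meet transversally in an irreducible stratum. Let $-\delta_R$ be the hyperplane class of $\PP(V^R/V)$. The hyperplane class of $\PP(V^S/V)$ is then
\begin{equation}\label{eq.hyperplane}
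-\sum\nolimits_{S'\supseteq S}\delta_{S'}.
\end{equation}

\begin{theorem}[{\cite[Section~6]{CGK}}; see also \cite{FM,Pet}]\label{thm.presentation}
The integral cohomology of $T_{d,R}$ is torsion-free and equals its Chow ring. It is the quotient of $\ZZ[\delta_S]$ by the ideal generated by
\begin{enumerate}
\item $\delta_S\delta_{S'}$, for $S$ and $S'$ not compatible;
\item $\Sigma_{ij}^{\,d}$, for distinct $i,j\in R$, where $\Sigma_{ij}:=\sum_{S\ni i,j}\delta_S$.
\end{enumerate}
\end{theorem}

For $R=\{1,\dots,n\}$, the boundary of $X[n]$ consists of smooth divisors $D(S)$. The divisor $D(R)$ is $T_{V,R}$, where $V$ is the tangent bundle of $X$. We have $D(R)\cap D(S)=T_V(S)$ for $S\neq R$, and $[D(S)]$ restricts to $\delta_S$ for every $S$.

\section{Splittings of diagrams of chains}\label{sec.splitting}

\subsection{Formality gives coherent representatives}

Let $P$ be the poset of faces of a finite simplicial complex, including the empty face, under reverse inclusion. Suppose that every face has fewer than $m$ vertices.

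Let $Z$ be a space with subspaces $Z_\sigma$, for $\sigma\in P$, such that $Z_\tau\subseteq Z_\sigma$ when $\tau\supseteq\sigma$. Assume that all these spaces have finite-dimensional homology over $k$ in each degree. Fix classes $z_*$ and $z_v$ in $H^2(Z;k)$, where $v$ runs over the vertices, and put
\[
z_\sigma:=z_*\prod_{v\in\sigma}z_v,\qquad z_{\tau,\sigma}:=\prod_{v\in\tau\smallsetminus\sigma}z_v\quad(\tau\supseteq\sigma).
\]

\begin{theorem}\label{thm.splitting}
Let $M$ be a diagram of finite-dimensional vector spaces on $P$, and let $b_\sigma:M_\sigma\to H_{r+2m(|\sigma|+1)}(Z;k)$ be linear maps. Assume that:
\begin{enumerate}[label=(\roman*)]
\item $z_\sigma$ annihilates $H^*(Z,Z_\sigma;k)$ for every $\sigma$;
\item if $\tau\supseteq\sigma$ and $\gamma\in M_\tau$ has image $\gamma'\in M_\sigma$, then $z_{\tau,\sigma}^m\cap b_\tau(\gamma)=b_\sigma(\gamma')$.
\end{enumerate}
If $Z$ is formal over $k$, then there is a morphism $s:M[r]\to C_*(Z_\bullet;k)$ in $D(P;k)$ such that, for all $\gamma\in M_\sigma$, the class $s(\gamma)\in H_r(Z_\sigma;k)$ maps to $z_\sigma^m\cap b_\sigma(\gamma)$ in $H_r(Z;k)$.
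\end{theorem}

\begin{proof}
Write $C=C^*(Z;k)$ and $H=H^*(Z;k)$. Until the last step we work with diagrams on $P^{\mathrm{op}}$.

\smallskip
\textbf{Step 1: Passing to $H$-modules.}
By formality there are quasi-isomorphisms of dg algebras $C\leftarrow\mathcal Q\to H$. After composing with an automorphism of $H$, we may assume that they induce the identity of $H$.

For a right dg $\mathcal Q$-module $G$, let $G':=B(G,\mathcal Q,H)$ be the two-sided bar construction. This is an exact functor to right dg $H$-modules. The natural $k$-linear map $G\to G'$, $x\mapsto x\otimes1$, induces an $H$-linear isomorphism on cohomology. The $H$-module $C'$ is semifree. Hence the quasi-isomorphism $H\to C'$, $h\mapsto1\otimes h$, has an $H$-linear homotopy inverse $\omega:C'\to H$.

With $F_\sigma:=C^*(Z,Z_\sigma;k)'$, we have an exact sequence of diagrams
\begin{equation}\label{eq.ses}
0\longrightarrow F\longrightarrow C'\longrightarrow C^*(Z_\bullet;k)'\longrightarrow0.
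\end{equation}
By (ii), the formula $\ell_\sigma(a)(\gamma):=\langle\omega(a),z_\sigma^m\cap b_\sigma(\gamma)\rangle$ defines a map of diagrams $\ell:C'\to M^\vee[-r]$.

\smallskip
\textbf{Step 2: The restriction of $\ell$ to $F$ vanishes.}
For $0\leq j\leq m$ define a diagram $F^{(j)}$ by $F^{(j)}_\sigma:=F_\sigma[2j(|\sigma|+1)]$. For $\tau\supseteq\sigma$, its transition map is $F_\sigma\to F_\tau$ followed by multiplication by $z_{\tau,\sigma}^j$. The classes $z_*,z_v$ are strictly commuting cocycles of even degree in $H$, so this is a diagram of complexes. For the same reason, multiplication by $z_\sigma$ at $\sigma$ defines maps of diagrams
\[
F=F^{(0)}\longrightarrow F^{(1)}\longrightarrow\cdots\longrightarrow F^{(m)}.
\]
Each of them is zero on cohomology by (i). Their composite is therefore zero in the derived category, by Lemma~\ref{lem.ghost}.

By (ii) and the $H$-linearity of $\omega$, sending $a\in F^{(m)}_\sigma$ to the functional $\gamma\mapsto\langle\omega(a),b_\sigma(\gamma)\rangle$ is a map of diagrams $F^{(m)}\to M^\vee[-r]$. Its composite with $F\to F^{(m)}$ is $\ell|_F$. Thus $\ell|_F=0$ in the derived category.

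\smallskip
\textbf{Step 3: Conclusion.}
By \eqref{eq.ses}, the morphism $\ell$ factors through $C^*(Z_\bullet;k)'\simeq C^*(Z_\bullet;k)$. The dual of this factorization is the desired morphism $s$, because $C_*(Z_\sigma;k)$ maps quasi-isomorphically to its double dual.
\end{proof}

\subsection{A vanishing lemma for partition lattices}

\begin{definition}
For $\pi\in\Pi(E)$, let $G(\pi)$ be the lattice with basis $[A]$, $A\in\mathcal A(\pi)$, and set
\[
N(\pi):=\Big\{\sum_A\gamma_A[A]\in G(\pi)\ \Big|\ \sum_{A\ni i}\gamma_A=0\text{ for all }i\in E\Big\}.
\]
With the inclusions as transition maps, $N\subseteq G$ are diagrams on $\Pi(E)$.
\end{definition}

We have $N(\hat0)=0$, and each $N(\pi)$ is saturated in $N(\hat1)$. Moreover, $G=\bigoplus_A\ZZ_{\geq\pi_A}$ is projective, where $\pi_A=\{A,E\smallsetminus A\}$ for $A\neq E$ and $\pi_E=\hat0$.

Put $2E:=E\times\{1,2\}$, and let $\nu:\Pi(E)\to\Pi(2E)$ replace each block $B$ by $B\times\{1,2\}$. The pullback under $\nu$ of the diagram $N$ for $2E$ is the diagram $N$ for $E$. The next lemma is our substitute for Pirashvili's lemma \cite{Pir}.

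\begin{lemma}\label{lem.doubling}
Let $\Psi$ be a functor from pairs of lattices to $k$-vector spaces that vanishes when either argument is zero. Let $c:\overline N\to\Psi(N,N)[i]$ be a morphism in $D(\Pi(2E);k)$. Then $\nu^*c$ factors through $\overline N\to\overline G$. In particular, $\nu^*c=0$ if $i>0$.
\end{lemma}

\begin{proof}
Let $u:\Pi(E)\times\Pi(E)\to\Pi(2E)$ be disjoint union, and let $N_1,N_2$ be the pullbacks of $N$ from the two factors. There are maps
\[
\iota_j:N_j\to u^*N,\qquad \varpi_j:u^*N\to N_j.
\]
Here $\iota_j[A]=[A\times\{j\}]$, while $\varpi_j$ intersects a set with the $j$th copy of $E$, with $[\emptyset]=0$. Put $c':=\Psi(\varpi_1,\varpi_2)\circ u^*c$.

Pullback from the first factor is left adjoint to restriction along $\pi\mapsto(\pi,\hat0)$, and both functors are exact. This restriction kills $\Psi(N_1,N_2)$, since $N(\hat0)=0$. Hence $c'\circ\iota_1=0$, and likewise $c'\circ\iota_2=0$.

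Let $\Delta$ be the diagonal of $\Pi(E)$. Since $\nu(\pi)\leq u(\pi,\pi)$, there is a natural transformation $\theta:\nu^*\to\Delta^*u^*$. On $N$ it is given by $[A]\mapsto[A\times\{1,2\}]$, so $\varpi_j\theta$ is the identity. By naturality, $\nu^*c=\Delta^*c'\circ\theta$. Finally, $\theta=\iota_1+\iota_2+\beta|_N$, where
\[
\beta:G\to\Delta^*u^*N,\qquad \beta[A]=[A\times\{1,2\}]-[A\times\{1\}]-[A\times\{2\}].
\]
Therefore $\nu^*c=\Delta^*c'\circ\beta|_N$. The last assertion holds because $\overline G$ is projective.
\end{proof}

\subsection{A diagram that does not split}

\begin{theorem}\label{thm.nonsplitting}
Let $r\geq1$ and $|E|=3\cdot2^{r(p-1)+1}$. Let $W$ be a diagram of spaces on $\Pi(E)$, and let $\rho:C_*(W;\ZZ)\to N[r]$ be a morphism in $D(\Pi(E);\ZZ)$. Then $\rho\otimes k:C_*(W;k)\to\overline N[r]$ has no right inverse in $D(\Pi(E);k)$.
\end{theorem}

\begin{proof}
\textbf{Step 1: A finite complex of functors.}
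For a lattice $L$, let $I\subseteq k[L]$ be the augmentation ideal, and set $\Phi(L):=I/I^{p+1}$. This functor maps naturally onto $I/I^2=\overline L$. We use the decomposition into cross effects \cite{DP},
\[
\Phi\Big(\bigoplus_{a\in J}L_a\Big)=\bigoplus_{\emptyset\neq U\subseteq J}\operatorname{cr}_U\Phi\big((L_a)_{a\in U}\big).
\]
Here $\operatorname{cr}_U\Phi$ is the image of the tensor product of the augmentation ideals of the $k[L_a]$, for $a\in U$. It vanishes if $|U|>p$ or if one of its arguments is zero.

Let $K(L,r)$ be the simplicial abelian group whose normalized complex is $L[r]$. In degree $j$ it is a sum of copies of $L$ indexed by the $r$-element subsets of $\{1,\dots,j\}$. Each degeneracy into degree $j$ is the inclusion of the summands whose index omits a given element.

Let $K(L)$ be the normalized complex of $\Phi(K(L,r))$, viewed as the quotient by degenerate elements. Then $K_j(L)$ is the sum of the $\operatorname{cr}_U\Phi(L,\dots,L)$ over the nonempty collections $U$ of $r$-element subsets with union $\{1,\dots,j\}$. Consequently:
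\begin{itemize}[leftmargin=2em]
\item $K_j=0$ unless $r\leq j\leq rp$, and $K_r=\Phi$.
\item For $j>r$ every such $U$ has at least two members. Hence $K_j(L)=\Psi_j(L,L)$ with $\Psi_j$ as in Lemma~\ref{lem.doubling}: in each cross effect, put the first variable in one argument and the second in all the others.
\end{itemize}
The map $\Phi(L)\to\overline L$ induces a natural chain map $\kappa:K(L)\to\overline L[r]$.

\smallskip
\textbf{Step 2: The morphism $\rho\otimes k$ factors through $\kappa$.}
Represent $\rho$ by maps $C_*(W;\ZZ)\xleftarrow{\sim}F\to N[r]$, where chains are normalized and $F$ is a nonnegatively graded complex of projective diagrams. The Dold--Kan correspondence $\Gamma$ gives maps of diagrams of simplicial sets
\[
\operatorname{Sing}W\longrightarrow\ZZ[\operatorname{Sing}W]\xleftarrow{\ \sim\ }\Gamma F\longrightarrow K(N,r).
\]
Take chains over $k$, and compose with the map induced by $k[L]\to\Phi(L)$, $[l]\mapsto[l]-[0]$. This gives a morphism $C_*(W;k)\to K(N)$. Its composite with $\kappa$ is $\rho\otimes k$, by naturality of the map $k[L]\to L\otimes k$ in the abelian group $L$. It therefore suffices to show that $\kappa:K(N)\to\overline N[r]$ has no right inverse.

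\smallskip
\textbf{Step 3: Reduction to degree $r$.}
Let $K_{\leq j}$ be the subcomplex of terms of degree at most $j$. Let $j>r$, and suppose that on $\Pi(2E')$ there is a right inverse $s:\overline N[r]\to K_{\leq j}(N)$ of $\kappa$. Its composite with the quotient map to $K_j(N)[j]$ lies in $\Ext^{j-r}(\overline N,\Psi_j(N,N))$, so it is killed by $\nu^*$ by Lemma~\ref{lem.doubling}. Hence on $\Pi(E')$ there is a right inverse with values in $K_{\leq j-1}(N)$.

Assume that $\kappa$ has a right inverse on $\Pi(E)$, and apply this reduction $r(p-1)$ times. With $E_0=\{1,2,3\}$, we obtain a map of diagrams $s:\overline N\to\Phi(N)$ on $\Pi(2E_0)$ that is a section of $\Phi(N)\to\overline N$.

\smallskip
\textbf{Step 4: A truncated logarithm.}
Let $\Psi$ be the second cross effect of $\Phi$, and define
\[
\nabla:=\Phi(\mathrm{diag})-\Phi(\mathrm{in}_1)-\Phi(\mathrm{in}_2):\Phi(L)\longrightarrow\Psi(L,L)\subseteq\Phi(L\oplus L).
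\]
By Lemma~\ref{lem.doubling} with $i=0$, the map $\nabla\circ\nu^*s$ on $\Pi(E_0)$ extends to a map of diagrams $t:\overline G\to\Psi(N,N)$.

Define $v:N(\hat1)\to\ZZ$ by $v(\gamma)=\gamma_{\{1\}}-\gamma_{\{2,3\}}$. For $A\neq E_0$, the lattice $N(\pi_A)$ is spanned by $[A]+[E_0\smallsetminus A]-[E_0]$, on which $v$ vanishes. Also $N(\pi_{E_0})=0$. Since $t[A]$ comes from the value of $\Psi(N,N)$ at $\pi_A$, it follows that $\Psi(v,v)\circ t=0$ at $\hat1$.

Take $\gamma=[\{1\}]+[\{2\}]-[\{1,2\}]$, so that $v(\gamma)=1$. Identify $\Phi(\ZZ)$ with $xk[x]/(x^{p+1})$, where $x=[1]-[0]$, and put $f:=\Phi(v)(\nu^*s(\gamma))$. Then $f'(0)=1$ and $\nabla f=0$. The latter equation reads
\[
f(x+y+xy)\equiv f(x)+f(y)\pmod{(x,y)^{p+1}}.
\]
Comparing the coefficients of $y$ gives $(1+x)f'(x)\equiv1\pmod{x^p}$. Thus the coefficient of $x^{p-1}$ in $f'$ is $(-1)^{p-1}$. This is impossible for a derivative in characteristic $p$.
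\end{proof}

\section{Non-formality of Fulton--MacPherson compactifications}\label{sec.main}

In this section we show that the boundary of $X[n]$ satisfies the hypotheses of both theorems of Section~\ref{sec.splitting}. We keep the notation of Section~\ref{subsec.trees}, and fix a set $E$ of cardinality
\[
e:=3\cdot2^{2d(p-1)+1}.
\]
We assume that $|R|\geq e^3+e+3$. This holds when $|R|\geq2^{6dp+2}$, since $e^3+e+3\leq\frac{32}{27}e^3=2^{6d(p-1)+8}$.

\subsection{Polydiagonal varieties}

For $\pi\in\Pi(E)$, let $V^\pi\subseteq V^E$ be the subbundle of tuples that are constant on blocks. Let $W_\pi$ be the closure of
\[
\{[v]\in\PP(V^\pi)\mid v_i\neq0\text{ for all }i\in E\}
\]
in the fiber product over $Y$ of the $\PP(V^A)$, for $\emptyset\neq A\subseteq E$. These varieties form a diagram on $\Pi(E)$ under inclusion. The variety $W_\pi$ is the wonderful compactification of $\PP(V^\pi)$ for the building set of linear subbundles $\{v|_A=0\}$, where $A\in\mathcal A(\pi)\smallsetminus\{E\}$.

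Let $\eta_A$ be the hyperplane class of $\PP(V^A)$, and define classes $\varepsilon_A$ by the triangular system
\begin{equation}\label{eq.triangular}
\eta_A=-\sum\nolimits_{A'\supseteq A}\varepsilon_{A'}.
\end{equation}
On $W_\pi$, the class $\varepsilon_A$ is that of the boundary divisor indexed by $A$ if $A\in\mathcal A(\pi)\smallsetminus\{E\}$, and it is zero if $A\notin\mathcal A(\pi)$. Indeed, these classes and $\varepsilon_E=-\eta_E$ solve \eqref{eq.triangular}, because on $W_\pi$ the class $\eta_A$ depends only on the set of blocks meeting $A$. Note that $\varepsilon_A\varepsilon_{A'}=0$ unless one of $A,A'$ contains the other. A \emph{chain monomial} is a monomial in the $\varepsilon_A$ whose indices form a chain.

Write $c(t)=t^d+c_1(V)t^{d-1}+\dots+c_d(V)$, and set
\[
x_E:=c(\eta_E),\qquad x_A:=c(\eta_A)-c(\eta_A+\varepsilon_A)\quad(A\neq E).
\]

\begin{lemma}\label{lem.rho}
There is a morphism $\rho:C_*(W;\ZZ)\to N[2d]$ in $D(\Pi(E);\ZZ)$ that sends $a\in H_{2d}(W_\pi;\ZZ)$ to $\sum_A\langle x_A,a\rangle[A]$.
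\end{lemma}

\begin{proof}
For $A\neq E$ the class $x_A$ is divisible by $\varepsilon_A$, so it vanishes on $W_\pi$ unless $A\in\mathcal A(\pi)$. We claim that
\[
\sum\nolimits_{A\ni i}x_A=c(\eta_{\{i\}})=0\qquad\text{for all }i\in E.
\]
The second equality is the relation in the cohomology of $\PP(V)$. For the first, regard both sides as polynomials in the $\varepsilon_A$. Only chain monomials matter, so it suffices to check it after setting all variables outside a maximal chain to zero. The sum then telescopes. Hence the stated formula defines a map of diagrams $H_{2d}(W)\to N$.

To extend this map to the truncation $\tau_{\leq2d}C_*(W;\ZZ)$, and thereby obtain $\rho$, it suffices to show that
\begin{equation}\label{eq.obstruction}
\Ext^{2d+1-j}_{\Pi(E)}(H_j(W),N)=0\qquad\text{for }j<2d.
\end{equation}
The cohomology of a fiber of $W_\pi\to Y$ is torsion-free and equals its Chow ring, by the blow-up formula \cite[Appendix]{Kee}. By \cite[Theorem~1.1]{GGG}, or by \cite{DCP}, this ring is generated by the $\varepsilon_A$ with $A\in\mathcal A(\pi)$, subject to the vanishing of non-chain monomials and to further relations of degree at least $d$. So for $j<2d$ the Leray--Hirsch theorem gives an isomorphism
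\[
H_j(W_\pi)\xrightarrow{\ \sim\ }\bigoplus\nolimits_\mu H_{j-2\deg\mu}(Y),\qquad a\longmapsto\big(\mathrm{pr}_*(\mu\cap a)\big)_\mu,
\]
where $\mu$ runs over the chain monomials with indices in $\mathcal A(\pi)$.

Under these isomorphisms the transition maps are inclusions of summands. The summand of $\mu$ is present exactly when $\pi$ refines the partition generated by the indices of $\mu$. Thus $H_j(W)$ is a sum of diagrams of the form $M_{\geq\pi}$. Since $2d+1-j\geq2$ and $\ZZ$ has global dimension one, \eqref{eq.obstruction} follows from \eqref{eq.adjunction}.
\end{proof}

\subsection{Divisible cycles}

Choose in $R$ a copy of $E\times\{1,\dots,e^2\}$, an element $\infty$, and a set $P_*$ of $e+1$ elements, all disjoint. At least one element of $R$ is left over. Identify $E$ with $E\times\{1\}$. For subsets $A,B\subseteq E$ with $A\neq\emptyset$ and $|B|\geq2$, put
\[
\widehat A:=A\times\{1,\dots,e^2\},\qquad \widetilde B:=B\times\{1,\dots,e|B|\}.
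\]
For $\sigma\in\Nest(E)$, let
\[
T_\sigma:=\bigcap_{B\in\sigma}T_V(\widetilde B)\subseteq T_{V,R}.
\]

By Theorem~\ref{thm.presentation}, a homology class of $T_{d,R}$ is a linear functional on $\ZZ[\delta_S]$ that vanishes on the ideal of relations. Let $\mathrm{co}_S$ be the functional that extracts the coefficient of $\delta_S^d$. For $\gamma\in N(\hat1)$ define
\[
\widehat\gamma:=(-1)^d\sum_A\gamma_A\big(\mathrm{co}_{\widehat A\cup\{\infty\}}-\mathrm{co}_{\widehat A}\big).
\]
This functional kills the multiples of the relations (1). On $\Sigma_{ij}^d$ the two terms indexed by $A$ cancel, unless one of $i,j$ is $\infty$ and the other lies in $\widehat A$. The terms that remain add up to zero by the definition of $N$. Hence $\widehat\gamma\in H_{2d}(T_{d,R};\ZZ)$.

\begin{lemma}\label{lem.cycles}
There are homomorphisms $b_\sigma:N(q(\sigma))\to H_{2d+2e(|\sigma|+1)}(T_{d,R};\ZZ)$, for $\sigma\in\Nest(E)$, such that
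\[
\delta_R^e\cap b_\emptyset(\gamma)=\widehat\gamma\qquad\text{and}\qquad
\prod_{B\in\tau\smallsetminus\sigma}\delta_{\widetilde B}^{\,e}\cap b_\tau(\gamma)=b_\sigma(\gamma)
\]
for all $\tau\supseteq\sigma$ and $\gamma\in N(q(\tau))$.
\end{lemma}

\begin{proof}
\textbf{Step 1: One functional for each divisor.}
For $B\subseteq E$ with $|B|\geq2$, choose a set $P_B$ of $e+1$ elements in
\[
B\times\{e(|B|-1)+1,\dots,e|B|\}.
\]
We also allow the symbol $B=*$, with $\widetilde{*}:=R$. In all cases put $Q_B:=\widetilde B\smallsetminus P_B$ and
\[
\mathcal V_B:=\{S\mid S\subseteq P_B\ \text{ or }\ Q_B\subseteq S\subseteq\widetilde B\}.
\]

Let $o$ be a new symbol. The variety $T_{1,P_B\cup\{o\}}$ has dimension $e$. Define a ring homomorphism $\ZZ[\delta_S\mid S\in\mathcal V_B]\to H^*(T_{1,P_B\cup\{o\}})$ by
\[
\delta_S\mapsto\delta_S\ \ (S\subseteq P_B),\qquad
\delta_{Q_B\cup J}\mapsto\delta_{\{o\}\cup J},\qquad
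\delta_{Q_B}\mapsto-\sum_J\delta_{\{o\}\cup J},
\]
where $J$ runs over the nonempty subsets of $P_B$. By Theorem~\ref{thm.presentation} with $d=1$, it kills products of incompatible variables. It also kills every partial sum
\[
\Sigma^B_{ij}:=\sum_{S\in\mathcal V_B,\ S\ni i,j}\delta_S.
\]
Indeed, for $i,j\in Q_B$ this holds by the choice of the image of $\delta_{Q_B}$. For other pairs in $\widetilde B$ it is a relation of type (2), and for the remaining pairs the sum is empty.

Let $\lambda_B$ be this homomorphism followed by $(-1)^e\int$. It is supported in degree $e$. The image of $-\delta_{\widetilde B}$ is the pullback of the hyperplane class under a birational morphism to $\PP^e$, so $\lambda_B(\delta_{\widetilde B}^{\,e})=1$.

\smallskip
\textbf{Step 2: The variables do not interfere.}
If $E\in\sigma$, then $N(q(\sigma))=0$ and we set $b_\sigma=0$. Assume that $E\notin\sigma$, and let
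\[
\mathcal V_0:=\{\widehat A,\ \widehat A\cup\{\infty\}\mid A\in\mathcal A(q(\sigma))\}.
\]
The families $\mathcal V_0$, $\mathcal V_*$ and $\mathcal V_B$, for $B\in\sigma$, are pairwise disjoint, and sets from different families are compatible. This follows from three observations:
\begin{itemize}[leftmargin=2em]
\item If $B,B'\in\sigma$ are disjoint, then so are $\widetilde B,\widetilde{B'}$. If $B\subsetneq B'$, then $\widetilde B\subsetneq Q_{B'}$.
\item If $B\in\sigma$ and $A\in\mathcal A(q(\sigma))$, then $\widetilde B$ is either disjoint from $\widehat A\cup\{\infty\}$ or properly contained in $\widehat A$, since $|B|<e$.
\item Every set in a family other than $\mathcal V_*$ is properly contained in $Q_*$.
\end{itemize}

\smallskip
\textbf{Step 3: The product functional.}
Define $b_\sigma(\gamma)$ to vanish on monomials that involve a variable outside these families. Any other monomial factors uniquely as $\mu=\mu_0\,\mu_*\prod_{B\in\sigma}\mu_B$ according to the families, and we set
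\[
b_\sigma(\gamma)(\mu):=\widehat\gamma(\mu_0)\,\lambda_*(\mu_*)\prod_{B\in\sigma}\lambda_B(\mu_B).
\]
By Step~2, an incompatible pair of variables in such a monomial lies in a single family. Hence $b_\sigma(\gamma)$ kills the multiples of the relations (1).

By Step~1, it kills all multiples of the $\Sigma^B_{ij}$ for $B\in\sigma\cup\{*\}$. When evaluating it on a multiple of $\Sigma_{ij}^d$, we may therefore replace $\Sigma_{ij}$ by its part indexed by $\mathcal V_0$. The result is zero because $\widehat\gamma$ kills the multiples of $\Sigma_{ij}^d$. Thus $b_\sigma(\gamma)$ is a homology class.

Finally, $\lambda_B(\delta_{\widetilde B}^{\,e}\mu_B)$ equals $1$ if $\mu_B=1$ and equals $0$ otherwise. So the cap product with $\delta_{\widetilde B}^{\,e}$ deletes the factor $\lambda_B$, which gives both identities.
\end{proof}

We regard $\widehat\gamma$ as a class on $T_{V,R}$ through the inclusion of a fiber.

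\begin{proposition}\label{prop.nosection}
There is no morphism $s:q^*\overline N[2d]\to C_*(T_\bullet;k)$ in $D(\Nest(E);k)$ such that $s(\gamma)$ maps to $\widehat\gamma$ in $H_{2d}(T_{V,R};k)$ for all $\sigma$ and all $\gamma\in N(q(\sigma))$.
\end{proposition}

\begin{proof}
Placing the point $\infty$ at the origin identifies $V^{A\cup\{\infty\}}/V$ with $V^A$. Projection to these factors defines a morphism $w:T_{V,R}\to W_{\hat1}$.

We claim that $w(T_\sigma)\subseteq W_{q(\sigma)}$. We may discard the non-maximal members of $\sigma$. A general point of $T_\sigma$ then maps to a configuration in $\PP(V^R/V)$ whose only coincidences are within the sets $\widetilde B$. In this configuration the points of each $B\in\sigma$ coincide, and no point of $E$ coincides with $\infty$. So the image of a general point lies in $W_{q(\sigma)}$, and the claim follows by taking closures.

By \eqref{eq.hyperplane} and \eqref{eq.triangular},
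\[
w^*\varepsilon_A=\sum_{S\ni\infty,\ S\cap E=A}\delta_S.
\]
On a fiber we have $c(t)=t^d$. On forms of degree $d$, the functional $\mathrm{co}_S$ is evaluation at the point where $\delta_S=1$ and the other variables vanish. It follows that $\mathrm{co}_{\widehat{A'}}(w^*x_A)=0$, while $\mathrm{co}_{\widehat{A'}\cup\{\infty\}}(w^*x_A)$ is $(-1)^d$ for $A'=A$ and zero otherwise. Hence $\rho(w_*\widehat\gamma)=\gamma$, with $\rho$ as in Lemma~\ref{lem.rho}.

Suppose that $s$ exists. By Lemma~\ref{lem.descent}, the composite $w_*\circ s$ is the pullback of a morphism $s':\overline N[2d]\to C_*(W;k)$ on $\Pi(E)$. The endomorphism $(\rho\otimes k)\circ s'$ of the diagram $\overline N$ is the identity at $\hat1$. It is therefore the identity, because the transition maps of $\overline N$ are injective. This contradicts Theorem~\ref{thm.nonsplitting} with $r=2d$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.main}}\label{subsec.proof}

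Let $R=\{1,\dots,n\}$, and let $V$ be the tangent bundle of $Y=X$, so that $D(R)=T_{V,R}$. Let $\varphi:Z\to X[n]$ be a proper birational morphism from a smooth variety, possibly the identity. Suppose that $Z$ is formal over $k$. We apply Theorem~\ref{thm.splitting} with $P=\Nest(E)$, $m=e$, $r=2d$, $M=q^*\overline N$, and
\[
Z_\sigma:=\varphi^{-1}(T_\sigma),\qquad z_*:=\varphi^*[D(R)],\qquad z_B:=\varphi^*[D(\widetilde B)].
\]

\textbf{Step 1: Hypothesis (i).}
Each factor of $z_\sigma$ is supported on the preimage of the corresponding divisor, so $z_\sigma$ lifts to $H^*(Z,Z\smallsetminus Z_\sigma)$. The closed algebraic subset $Z_\sigma$ is a deformation retract of an open neighborhood $U$. Thus multiplication by $z_\sigma$ on $H^*(Z,Z_\sigma)=H^*(Z,U)$ factors through
\[
H^*\big(Z,U\cup(Z\smallsetminus Z_\sigma)\big)=0.
\]

\textbf{Step 2: Hypothesis (ii).}
Poincar\'e duality and pullback in compactly supported cohomology give a map $\varphi^!:H_*(X[n];k)\to H_*(Z;k)$. It is linear over $H^*(X[n];k)$, and $\varphi_*\varphi^!$ is the identity. Push the classes $b_\sigma(\gamma)$ of Lemma~\ref{lem.cycles} forward to $X[n]$ and apply $\varphi^!$. Since $[D(S)]$ restricts to $\delta_S$, the resulting classes satisfy (ii), and their cap products with $z_\sigma^e$ are the classes $\varphi^!\widehat\gamma$.

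\smallskip
\textbf{Step 3: Conclusion.}
Theorem~\ref{thm.splitting}, followed by $\varphi_*$, gives a morphism $s:q^*\overline N[2d]\to C_*(T_\bullet;k)$ such that $s(\gamma)$ and $\widehat\gamma$ have the same image in $H_{2d}(X[n];k)$.

By Theorem~\ref{thm.presentation} and the Leray--Hirsch theorem, $H^*(T_{V,R};k)$ is generated by $H^*(X;k)$ and the $\delta_S$. All these classes extend to $X[n]$. Hence $H_*(T_{V,R};k)\to H_*(X[n];k)$ is injective, and $s(\gamma)$ maps to $\widehat\gamma$ already in $T_{V,R}$. This contradicts Proposition~\ref{prop.nosection}.\qed

\section{Moduli of curves, operads and integer coefficients}\label{sec.further}

In the first two subsections $Y$ is a point, so that $T_{V,R}=T_{d,R}$.

\subsection{Moduli of stable curves}

The cochains of the orbifold $\Mbar_{g,n}$ are by definition those of its classifying space $Z$. The bundle of sections of a high power of the log canonical sheaf is faithful on all stabilizers. Its unitary frame bundle is therefore a compact manifold, and we take for $Z$ the Borel construction of the unitary group acting on it. Closed suborbifolds give subspaces of $Z$, and invariant tubular neighborhoods show that these are deformation retracts of open neighborhoods.

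\begin{proof}[Proof of Theorem~\ref{thm.curves}]
Take $d=1$ and $R=\{1,\dots,n\}$. Let $D(S)$ be the divisor of curves with a rational tail carrying exactly the markings in $S$. Then
\[
D(R)=\Mbar_{g,1}\times T_{1,R}.
\]
Let $f:D(R)\to T_{1,R}$ be the projection, and let $i$ be the section given by a fixed curve of genus $g$. For $S\neq R$ the class $[D(S)]$ restricts to $f^*\delta_S$. The class $i^*[D(R)]$ is minus the cotangent line class at the node, which is $\delta_R$.

Put $Z_\sigma=f^{-1}(T_\sigma)$, $z_*=[D(R)]$ and $z_B=[D(\widetilde B)]$. Hypothesis (i) of Theorem~\ref{thm.splitting} holds as in Section~\ref{subsec.proof}, and the classes $i_*b_\sigma(\gamma)$ satisfy (ii).

If $Z$ were formal, we would obtain $s:q^*\overline N[2]\to C_*(Z_\bullet;k)$ such that $s(\gamma)$ and $i_*\widehat\gamma$ agree in $H_2(Z;k)$. The group $H^2(T_{1,R};k)$ is spanned by the $\delta_S$ with $S\neq R$, whose pullbacks under $f$ extend to $Z$. Hence $f_*s(\gamma)$ maps to $\widehat\gamma$ in $H_2(T_{1,R};k)$, contradicting Proposition~\ref{prop.nosection}.
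\end{proof}

\subsection{Operads}

The composition maps of $T_{d,\bullet}$ are the inclusions of the boundary divisors $T_{d,R/S}\times T_{d,S}\subseteq T_{d,R}$, where $R/S$ is obtained by collapsing $S$ to one element.

\begin{proof}[Proof of Theorem~\ref{thm.operad}]
Choose a linear order on a set $R$ as in Section~\ref{sec.main}. Each $\sigma\in\Nest(E)$ determines a rooted tree with leaves $R$ and internal edges $\widetilde B$, for $B\in\sigma$. Order the inputs of each vertex by their least leaves.

A dg shuffle operad $\mathcal O$ gives a diagram on $\Nest(E)$. Its value at $\sigma$ is the tensor product of the components of $\mathcal O$ at the vertices of the tree, and its transition maps are compositions. This construction preserves quasi-isomorphisms. For $\mathcal O=C_*(T_{d,\bullet};k)$, the Eilenberg--Zilber map is a quasi-isomorphism from this diagram to $\sigma\mapsto C_*(T_\sigma;k)$. Hence, if the operad were formal, there would be a morphism
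\[
H_{2d}(T_\bullet;k)[2d]\longrightarrow C_*(T_\bullet;k)
\]
in $D(\Nest(E);k)$ inducing the identity on $H_{2d}$.

The stratum $T_\sigma$ is a retract of $T_{d,R}$, by a product of forgetful maps. So $H_{2d}(T_\sigma;k)$ is a subspace of $H_{2d}(T_{d,R};k)$. For $\gamma\in N(q(\sigma))$ this subspace contains $\widehat\gamma$, because Lemma~\ref{lem.cycles} exhibits $\widehat\gamma$ as a cap product with $[T_\sigma]=\prod_{B\in\sigma}\delta_{\widetilde B}$. Thus $\gamma\mapsto\widehat\gamma$ is a map of diagrams $q^*\overline N\to H_{2d}(T_\bullet;k)$. Composing it with the morphism above contradicts Proposition~\ref{prop.nosection}.
\end{proof}

\subsection{Integer coefficients}

\begin{corollary}
For every smooth complex variety $X$ of positive dimension, $X[n]$ is not formal over $\ZZ$ for all sufficiently large $n$.
\end{corollary}

\begin{proof}
Choose a prime $p$ such that $H^*(X;\ZZ)$ has no $p$-torsion. By the blow-up formula, $H^*(X[n];\ZZ)$ is a sum of shifted copies of the cohomology of powers of $X$, so it has no $p$-torsion either. The derived tensor product with $\mathbb F_p$ would therefore turn formality over $\ZZ$ into formality over $\mathbb F_p$. This fails for $n\geq2^{6dp+2}$, where $d=\dim X$, by Theorem~\ref{thm.main}.
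\end{proof}

\end{document}
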